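\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HA}{\mathcal{H}}
\newcommand{\Sph}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{NoNumberTheorem}{Theorem}

\begin{document}

\title[Least dilatations in hyperelliptic components]
{Pseudo-Anosov homeomorphisms in all hyperelliptic components obey a sharp entropy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperelliptic component of Abelian or quadratic differentials consists of double covers of flat spheres having two points of angles $p\pi\le q\pi$ and otherwise only simple poles. We prove that every pseudo-Anosov dilatation $\theta$ in such a component satisfies $(\theta^p-2)(\theta^q-2)\ge3$, and that equality is attained exactly when $p$ and $q$ are coprime. The resulting uniform bound $2^{1/p}$ is sharp for every $p$. For $p=2$ it is the bound $\sqrt2$ of Boissy and Lanneau.

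We also compute the least dilatation for a set of pairs $(p,q)$ of density $0.88\ldots$, and for $p=q\ge4$. The proof uses an induction on pairs of stars of separatrices.
\end{abstract}

\maketitle

\section{Introduction}

The length of a closed Teichm\"uller geodesic is the logarithm of the dilatation of a pseudo-Anosov homeomorphism. Farb~\cite[Problem~7.5]{Farb} asked for the least dilatation in a given stratum of quadratic differentials. Boissy \& Lanneau~\cite{BL1} showed that in the hyperelliptic components of Abelian differentials it exceeds $\sqrt2$ and tends to $\sqrt2$ as the genus grows. These components belong to a much larger family: the hyperelliptic components of Abelian and quadratic differentials are indexed by a \emph{type} $(p,q)$ with $p\le q$, and the Abelian ones have $p=2$. This paper treats the whole family.

\begin{NoNumberTheorem}
The dilatation $\theta$ of any pseudo-Anosov homeomorphism that is affine on a surface in a hyperelliptic component of type $(p,q)$ satisfies
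$$(\theta^p-2)(\theta^q-2)\ge 3 .$$
Equality is attained if and only if $p$ and $q$ are coprime.
\end{NoNumberTheorem}

Finer statements, covering many non-coprime types, are given below.

\subsection*{Hyperelliptic components}
Throughout, $1\le p\le q$ are integers with $N=p+q\ge3$, and $d=\gcd(p,q)$. Let $\Sph(p,q)$ be the set of half-translation spheres with two marked points $P$ and $Q$, of angles $p\pi$ and $q\pi$, whose other singularities have angle $\pi$. There are $N$ of the latter, and we reserve the word \emph{pole} for them, even when $p=1$.

Take the double cover branched over the poles and over those of $P,Q$ whose angle is an even multiple of $\pi$. By Lanneau~\cite{La}, these covers form the hyperelliptic components of non-square quadratic differentials. According to the parities of $p$ and $q$, they lie in
$$\Q(p-2,p-2,q-2,q-2),\quad \Q(p-2,p-2,2q-2),\quad \Q(2p-2,q-2,q-2)$$
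or $\Q(2p-2,2q-2)$. We say that the component has type $(p,q)$. To the Abelian components $\HA^{hyp}(2g-2)$ and $\HA^{hyp}(g-1,g-1)$ of~\cite{KZ} we give the types $(2,2g-1)$ and $(2,2g)$. We only consider components of genus at least two.

Let $\delta(p,q)$ be the least dilatation of an affine pseudo-Anosov homeomorphism of a sphere in $\Sph(p,q)$ that preserves $\{P,Q\}$. It is also the least dilatation in any hyperelliptic component of type $(p,q)$ (Proposition~\ref{prop:sphere}).

\subsection*{Minimisation problem}
In~\cite{BL1} the bound $\sqrt2$ is proved for the Abelian components and for type $(1,q)$. The same authors later found the exact minimum in the Abelian components~\cite{BL2}, that is, $\delta(2,q)$. Lanneau \& Thiffeault~\cite{LT} treated spheres with few poles. Tsang \& Zeng~\cite{TZ} found the least dilatation on the $N$-punctured sphere for all large $N$. This gives $\delta(p,q)$ for one pair with $p+q=N$, which has $q-p\in\{1,2,4\}$. We know of no other infinite family of types for which the minimum was known.

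\begin{Theorem}\label{theo:main}
The number $\delta=\delta(p,q)$ satisfies $(\delta^p-2)(\delta^q-2)\ge3$, with equality if and only if $d=1$. In particular $\delta(p,q)>2^{1/p}$.
\end{Theorem}

The uniform bound is sharp for every $p$, with no arithmetic condition on $q$.

\begin{Theorem}\label{theo:sharp}
If $q\ge 6p^2$, then $2<\delta(p,q)^p<2+7\cdot 2^{-q/(2p^2)}$.
\end{Theorem}

When $d>1$ the inequality of Theorem~\ref{theo:main} can be strengthened.

\begin{Theorem}\label{theo:gcd}
Let $p<q$ and $e=(q-p)/d$. Let $\rho$ be the largest root of
$$R(X)=X^{p+q}-2\,(X^p+X^{p+e}+X^{p+2e}+\dots+X^q)+1 .$$
Assume that $2e\ge d$ or that $4^{p/d}\ge 2d+2$. Then $\delta(p,q)\ge\rho$, with equality if and only if $\gcd(p,e)=1$.
\end{Theorem}

The assumption is automatic for $d\le 2$, and it excludes finitely many pairs for each $d$. One has $\gcd(p,e)>1$ exactly when $p/d\equiv q/d$ modulo a prime $\ell$ dividing $d$. So we obtain $\delta(p,q)$ for a set of pairs of density $\prod_\ell\bigl(1-\frac1{\ell^2(\ell+1)}\bigr)=0.88\ldots$

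For example, if $(p,q)=(d^2,d^2+d)$ then $\delta=\rho$ and $\rho^p\le 2d+2\le\rho^q+1$, so that $\log\delta\sim(\log p)/(2p)$. Thus $p\log\delta(p,q)$ is unbounded, although it is bounded on coprime pairs. On the diagonal a different polynomial appears.

\begin{Theorem}\label{theo:diagonal}
For $p=2$ and for $p\ge4$, $\delta(p,p)$ is the largest root of
$$X^{2p}-X^{p+1}-4X^p-X^{p-1}+1 .$$
For $p=3$ this root is the least dilatation among homeomorphisms fixing $P$ and $Q$.
\end{Theorem}

\subsection*{Rotation numbers}
A homeomorphism fixing $P$ and $Q$ has rotation numbers $r/p$ and $s/q$ at the two ends of the annulus obtained by removing these points (Section~\ref{sec:cover}). Put
$$F(\theta)=\sum_{n\ge1}\ \sum_{k\in\Z}\bigl|\sgn(kp-nr)-\sgn(kq-ns)\bigr|\,\theta^{-n}.$$
So a pair $(n,k)$ counts twice if $k/n$ is strictly between $r/p$ and $s/q$, and once if $k/n$ equals exactly one of them. Our lower bounds rest on the next statement.

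\begin{Theorem}\label{theo:rotation}
Let $\phi$ be an affine pseudo-Anosov homeomorphism of a sphere in $\Sph(p,q)$ fixing $P$ and $Q$, with dilatation $\theta$ and rotation numbers $r/p$, $s/q$.
\begin{enumerate}
\item If $r/p\ne s/q$, then $F(\theta)\le1$. For each such $(r,s)$ with $\gcd(r,p)=\gcd(s,q)=1$, equality is attained by some $\phi$.
\item If $r/p=s/q$, and $m$ is the denominator of this fraction in lowest terms, then $\theta^m>4$.
\end{enumerate}
\end{Theorem}

\subsection*{Related constructions}
Without its endpoint terms, $F=1$ is the equation of Alsed\`a, Llibre, Ma\~nosas \& Misiurewicz~\cite{ALMM} for the least entropy of a circle map with a given rotation interval. The decomposition of Section~\ref{sec:tiles} is a flat version of the jointless train tracks of Farber, Reinoso \& Wang~\cite{FRW} (see also~\cite{TZ}), and the moves are modelled on the Rauzy--Veech induction.

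Several of the minimising dilatations were already known as examples. For $d=1$ they occur among the genus zero fibres of the magic manifold, studied by Kin \& Takasawa~\cite{KT} after Hironaka \& Kin~\cite{HK} and Venzke~\cite{Ve}. For $p=2$ they are in~\cite{BL1}. The examples for $p=q$ follow Penner's idea of composing a twist with a rotation~\cite{Pe}; compare Liechti \& Strenner~\cite{LS}. We construct all the examples that we need.

\subsection*{Outline of the proof}
\begin{enumerate}
\item[1.] We cut the sphere along a vertical star at $P$ and a horizontal star at $Q$. Since all other singularities are poles, every piece is a folded rectangle.
\item[2.] We join this decomposition to its image under $\phi$ by elementary moves. One of them must involve $P$ and $Q$ in an essential way (Lemma~\ref{lm:essential}).
\item[3.] In the universal cover of the annulus, each earlier copy of that move lengthens the separatrices that later go past it. Adding these lengths gives $F(\theta)\le1$ (Proposition~\ref{prop:key}).
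\item[4.] For distinct rotation numbers $F$ is a lattice sum, which we bound by convexity. For equal rotation numbers we study a single folded rectangle.
\item[5.] Appendices~\ref{app:A} and~\ref{app:B} give the matching examples.
\end{enumerate}

\subsection*{Remaining cases}
We do not determine $\delta(p,q)$ when $p<q$ and $\gcd(p,e)>1$, nor for the pairs excluded in Theorem~\ref{theo:gcd}, nor for $(3,3)$. The first of these cases includes the type $(2,2g)$ with $g$ odd, which is solved in~\cite{BL2} by a polynomial of another shape.

\section{Background}

\subsection{Flat spheres and pseudo-Anosov homeomorphisms}
All homeomorphisms preserve orientation. Let $\phi$ be an affine pseudo-Anosov homeomorphism of $S\in\Sph(p,q)$ preserving $\{P,Q\}$. After a linear change of charts, $D\phi=\pm\diag(\theta^{-1},\theta)$, so $\phi$ stretches vertical leaves. We use the following standard facts~\cite{FLP}. Every infinite horizontal or vertical half-leaf is dense. No horizontal or vertical segment joins two periodic points, such as $P$, $Q$ or the poles. A fixed point of angle $k\pi$ has index $1-k$ if its separatrices are fixed, and index $1$ otherwise. The minimum $\delta(p,q)$ exists because the dilatations on a given surface form a closed discrete set~\cite{Iv}.

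If $p=q=2$, then $S$ is the quotient of a torus by an involution. Hence $\theta+\theta^{-1}$ is an integer and
\begin{equation}\label{eq:torus}
\theta\ge(3+\sqrt5)/2 .
\end{equation}

\subsection{Reduction to the sphere}
\begin{Proposition}\label{prop:sphere}
The least dilatation in a hyperelliptic component of type $(p,q)$ is $\delta(p,q)$.
\end{Proposition}

\begin{proof}
We argue as in~\cite{BL1}. The conjugate of the hyperelliptic involution by an affine homeomorphism is a hyperelliptic involution, so the two maps commute by uniqueness. The affine homeomorphism therefore descends to the sphere, where it preserves the branch set and the cone angles. In the non-square case it thus preserves $\{P,Q\}$.

In the Abelian case the sphere has one point $Q$ of angle $q\pi$ and $q+2$ poles. The Lefschetz number is $2$, the index of $Q$ is at most $1$, and fixed poles have index $0$. So there is a regular fixed point, which we mark as $P$.

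Conversely, an affine homeomorphism of the sphere that preserves $\{P,Q\}$ preserves the branch set, and so lifts. Neither operation changes the dilatation.
\end{proof}

\subsection{The infinite cyclic cover}\label{sec:cover}
Let $\tilde S$ be the universal cover of the annulus $S\setminus\{P,Q\}$; the poles are not removed. Let $T$ generate the deck group, and think of $T$ as moving points to the right. We number from left to right the lifts $u_\alpha$ of the \emph{vertical} separatrices of $P$ and the lifts $v_\beta$ of the \emph{horizontal} separatrices of $Q$, with $\alpha,\beta\in\frac12+\Z$. Thus $Tu_\alpha=u_{\alpha+p}$ and $Tv_\beta=v_{\beta+q}$.

For $i\in\Z$, the sides of $u_{i-1/2}$ and $u_{i+1/2}$ that face each other make an angle $\pi$ at $P$. They form a straight line, which we call the \emph{$P$-line $i$}. The \emph{$Q$-line $j$} is formed in the same way by $v_{j-1/2}$ and $v_{j+1/2}$.

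Until Section~\ref{sec:swap} we assume that $\phi$ fixes $P$ and $Q$. A lift $\tilde\phi$ commutes with $T$, and there are integers $r,s$ with $\tilde\phi u_\alpha=u_{\alpha+r}$ and $\tilde\phi v_\beta=v_{\beta+s}$. The \emph{rotation numbers} are $r/p$ and $s/q$. The integer
$$D=ps-qr$$
is a multiple of $d$. Neither $D$ nor $F$ depends on the lift.

\section{Induction on pairs of stars}

\subsection{Tiles}\label{sec:tiles}
A \emph{vertical star} $U\subset S$ is a union of nonempty half-open segments $[P,z)$, one on each vertical separatrix of $P$. The points $z$, which are not in $U$, are its \emph{tips}. \emph{Horizontal stars} $V$ at $Q$ are defined likewise. Let $V^*$ be the largest vertical star disjoint from $V$, and $U^*$ the largest horizontal star disjoint from $U$. They exist because separatrices are dense.

The pair $(U,V)$ is \emph{tight} if $U=V^*$ and $V=U^*$. Equivalently, the stars are disjoint and each contains the tips of the other. The $N$ tips are then distinct. They are the points of $\overline U\cap\overline V$, and we call them \emph{junctions}.

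\begin{Lemma}\label{lm:exist}
There is a tight pair with $U\subset\phi(U)$ and $V\supset\phi(V)$.
\end{Lemma}

\begin{proof}
Let $W$ be the horizontal star with branches of length $1$. Put $U=W^*$ and $V=U^*\supset W$. This pair is tight. The operation $*$ reverses inclusions and commutes with $\phi$, and $\phi(W)\subset W$. This gives both inclusions.
\end{proof}

A \emph{folded rectangle} is the quotient of a rectangle with horizontal and vertical sides by its central symmetry. It has one pole, two right-angled corners, one horizontal side and one vertical side. Its \emph{height} $h$ is the length of the vertical side. A vertical leaf entering it leaves after length $h$, at the point of the horizontal side symmetric to its entry point. We call this a \emph{crossing}. The only exception is the leaf entering at the midpoint, which ends at the pole after length $h/2$.

\begin{Lemma}\label{lm:tiles}
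The complement of a tight pair consists of $N$ folded rectangles.
\end{Lemma}

\begin{proof}
The graph $U\cup V$ is connected. Its vertices are $P$, $Q$ and $N$ trivalent junctions, so it has $2N$ edges and $N$ faces, which are discs. Each junction contributes two corners of angle $\pi/2$, and all other boundary angles equal $\pi$. The boundary of a face has a corner, since a straight path along a star ends at a tip. As horizontal and vertical sides alternate, it has at least two. There are $2N$ corners in all, so each face has exactly two.

By the Gauss--Bonnet formula each face contains exactly one pole. Its double cover branched at the pole is a flat disc with four straight sides and four right angles, hence a rectangle.
\end{proof}

We call these faces, and their lifts to $\tilde S$, \emph{tiles}. Their vertical sides partition the boundary circle of $S$ cut along $U$. So the tiles are cyclically ordered, and consecutive tiles have corners at a common junction. Cutting along $V$ gives the same order.

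Hence the tiles of $\tilde S$ form a bi-infinite \emph{chain}. A tile has \emph{label} $(i,j)$ if its vertical side is on the $P$-line $i$ and its horizontal side is on the $Q$-line $j$. From left to right, the label increases by $(1,0)$ at a tip of $U$ and by $(0,1)$ at a tip of $V$. Exactly one tile of each $P$-line has $P$ on its vertical side; we call it the \emph{$P$-tile} of that line. We define \emph{$Q$-tiles} likewise. From this description:
\begin{itemize}
\item[$(*)$] A junction on $u_\alpha\cap v_\beta$ comes after the $P$-tile of line $i$ in the chain if and only if $\alpha>i$. It comes after the $Q$-tile of line $j$ if and only if $\beta>j$.
\end{itemize}

\subsection{Moves}\label{sec:moves}
Let $(U,V)$ be tight, and let $v$ be a branch of $V$ containing a tip of $U$. Let $z$ be the tip of $U$ on $v$ farthest from $Q$, let $u$ be the branch of $U$ ending at $z$, and let $z_0$ be the tip of $v$. The \emph{move} on $v$ removes $[z,z_0)$ from $V$ and extends $u$ until it first meets what remains of $V$, at a point $z'$. The new pair is tight. The junction $z_0$ disappears, $z$ becomes a tip of $V$, and the junction $z'$ is created.

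On the side of $v$ from which $u$ arrives, $[z,z_0]$ is the whole horizontal side of a tile $B'$. In particular $B'$ is not a $Q$-tile. On the other side lies a tile $B$, whose horizontal side runs from $z_0$, past $z$, to a corner $z_1$. Let $h$ and $h'$ be the heights of $B$ and $B'$. Their vertical sides form one segment from $z_1$ to $z$. Its length $c=h+h'$ is the \emph{size} of the move.

The extension of $u$ crosses $B$ and $B'$ alternately, beginning and ending with $B$. It stops on the horizontal side of $B$, between $z$ and $z_1$. If it crosses $B$ exactly $\nu\ge1$ times, its length is $h+(\nu-1)c$. So $B$ and $B'$ are replaced by the following tiles, and no other tile changes.
\begin{itemize}
\item The tile $B_1$ has horizontal side $[z_1,z']$ and height $h+\nu c$. Its vertical side consists of those of $B$ and $B'$ and of one side of the extension.
\item The tile $B_2$ has horizontal side $[z',z]$ and height $h+(\nu-1)c$. Its vertical side is the other side of the extension. In particular $B_2$ is not a $P$-tile.
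\end{itemize}

\begin{Lemma}\label{lm:sequence}
There are tight pairs $(U_t,V_t)_{t\in\Z}$, each obtained from the previous one by a move, and an integer $M\ge1$, such that $(U_{t+M},V_{t+M})=\phi(U_t,V_t)$ for all $t$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lm:exist} it suffices to join by moves two distinct tight pairs $(U,V)$, $(U',V')$ with $U\subset U'$ and $V\supset V'$. Some tip of $U$ lies in $U'$, hence not in $V'$. Perform the move on the branch of $V$ containing that tip. The new pair $(U'',V'')$ has $V''\supset V'$, and therefore $U''\subset U'$. Repeat. Each move adds to the vertical star a new point of the finite set $U'\cap V$, so the process ends, and it can only end at $(U',V')$.
\end{proof}

We fix such a sequence, and call the passage from time $t$ to time $t+1$ the move at time $t$. All heights tend to $\infty$ as $t\to+\infty$, and to $0$ as $t\to-\infty$.

\subsection{Essential moves}
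In $\tilde S$ a move becomes a $T$-orbit of \emph{lifted moves}. The label of a lifted move is the label of its tile $B$. Let $H_j(t)$ be the height at time $t$ of the $Q$-tile of line $j$. The description of $B_1$ and $B_2$ gives the following.

\begin{Lemma}\label{lm:heights}
\begin{itemize}
\item[a)] $H_j$ changes only in lifted moves where $B$ is the $Q$-tile of line $j$. Each change is an increase by at least the size of the move.
\item[b)] In a lifted move with label $(i,j)$, the old and the new tip of the extended branch lie on $v_{j-1/2}\cup v_{j+1/2}$. If the move is at time $t$ and the tip passes from one of these separatrices to the other, then the branch gains length $H_j(t+1)$.
\end{itemize}
\end{Lemma}

Indeed, in the last situation $Q$ lies between $z$ and $z'$, so $B_2$ is the new $Q$-tile.

A lifted move with label $(i,j)$ is \emph{essential} if it increases $H_j$ and one of $B,B'$ is a $P$-tile. A tile is \emph{mixed} if it is both a $P$-tile and a $Q$-tile.

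\begin{Lemma}\label{lm:essential}
There is an essential move. If $D=0$, there is a mixed tile at some time.
\end{Lemma}

\begin{proof}
Suppose that there is a mixed tile at some time. It was created by a move, necessarily as $B_1$. In that move $B$ was a $Q$-tile, one of $B,B'$ was a $P$-tile, and $H_j$ increased by $\nu c$. So the move is essential.

Suppose now that no tile is ever mixed. In $S$ there are $p+q$ tiles, of which $p$ are $P$-tiles and $q$ are $Q$-tiles. So each tile is of exactly one kind. In every move, then, $B'$ and $B_1$ are $P$-tiles, while $B$ and $B_2$ are $Q$-tiles. Since $H_j\to\infty$, infinitely many moves increase $H_j$, and they are essential.

It remains to see that $D\neq0$ in this case. Consider a move with label $(i,j)$, and assume by symmetry that $B'$ follows $B$ in the chain. Then $z\in u_{i+1/2}$. So $B_2$ has label $(i+1,j)$ and its vertical side is contained in $u_{i+1/2}$. It therefore precedes the $P$-tile of line $i+1$, and the next move involving it again has $B'$ after $B$. Thus the label of the $Q$-tile of line $j$ is unbounded in time. But if $D=0$, then $\tilde\phi^pT^{-r}$ preserves all labels, and this label is periodic in time.
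\end{proof}

\section{Least dilatations in hyperelliptic components}

\subsection{The key inequality}
\begin{Proposition}\label{prop:key}
One has $F(\theta)\le 1$.
\end{Proposition}

We deduce this from the following estimate.

\begin{Lemma}\label{lm:key}
Let $w\in u_\alpha\cap v_\beta$ be a junction at time $t$. The length of $u_\alpha$ from $P$ to $w$ is at least the sum of the sizes of the essential moves at times $t'<t$ whose label $(i,j)$ satisfies $(i-\alpha)(j-\beta)<0$.
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take an essential move $E$, with time $t$, label $(i,j)$ and size $c$. The vertical segment from $z_1$ to $z$ contains $P$, and the horizontal one contains $Q$. So one of these two junctions lies on $u_{i-1/2}\cap v_{j-1/2}$, the other lies on $u_{i+1/2}\cap v_{j+1/2}$, and their vertical distances from $P$ add up to $c$.

For $n\ge1$ and $k\in\Z$, the lifted moves $\tilde\phi^{-n}T^kE$ are distinct and essential. They have time $t-nM$, size $\theta^{-n}c$ and label $(i+x,j+y)$, where $x=kp-nr$ and $y=kq-ns$. Among the two products $(x+\frac12)(y+\frac12)$ and $(x-\frac12)(y-\frac12)$, exactly $|\sgn x-\sgn y|$ are negative. Applying Lemma~\ref{lm:key} to both junctions and adding, we get $c\ge F(\theta)\,c$.
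\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:key}]
Consider one of these moves, at time $t'$. By symmetry assume $i<\alpha$ and $j>\beta$. Its adjacent tiles $B,B'$ include the $P$-tile of line $i$ and the $Q$-tile of line $j$.

We claim that $w$ is not a junction at time $t'$. Otherwise, by $(*)$, it comes after that $P$-tile and before that $Q$-tile. So it is the junction $z_0$ between $B$ and $B'$. Then $w\notin\overline{V}_{t'+1}$, although $w\in\overline V_t\subset\overline{V}_{t'+1}$. This proves the claim. Hence $w$ is created, as the tip of the branch on $u_\alpha$, by a move at some time $t''\in[t',t)$.

At time $t'$ the tip on $u_\alpha$ comes after all tiles of the $P$-line $i$, and in particular after $B$. By $(*)$ it lies on some $v_{\beta'}$ with $\beta'>j$. At time $t''+1$ it lies on $v_\beta$, with $\beta<j$. By Lemma~\ref{lm:heights}, a move at a time in $[t',t'']$ takes it from $v_{j+1/2}$ to $v_{j-1/2}$, and adds at least $H_j(t'+1)$ to the length of the branch.

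For each value of $j$ that occurs, apply this to the latest of the moves under consideration with second label $j$. By Lemma~\ref{lm:heights}~a), $H_j(t'+1)$ is at least the sum of the sizes of all those moves. Different values of $j$ give different extensions of the branch, all lying between $P$ and $w$. Summing over $j$ proves the lemma.
\end{proof}

\subsection{Case when the rotation numbers are distinct}
Assume $D\ne0$. For $(n,k)\in\Z^2$ put
$$(x,y)=\Bigl(\frac{kp-nr}{D},\ \frac{ns-kq}{D}\Bigr),\qquad\text{so that}\quad n=qx+py .$$
These points form a lattice $L$ of covolume $1/|D|$. It contains $\Z^2$, as one sees by taking $(n,k)=(q,s)$ and $(p,r)$. So $\Gamma=L/\Z^2$ has order $|D|$. For $\gamma\in\Gamma$, let $\langle f\rangle_\gamma$ be the average of $f(x,y)$ over the representatives of $\gamma$ in the closed square $[0,1]^2$.

\begin{Lemma}\label{lm:lattice}
For any real $\theta>1$, with $a=\theta^{-p}$ and $b=\theta^{-q}$,
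$$(1-a)(1-b)\bigl(1-F(\theta)\bigr)=1-2a-2b+ab-2\sum_{\gamma\in\Gamma\setminus\{0\}}\langle b^xa^y\rangle_\gamma .$$
\end{Lemma}

\begin{proof}
The coefficient of $(n,k)$ in $F$ is $|\sgn x+\sgn y|$. So $F$ is the sum of $b^xa^y$ over the nonzero points of $L$ with $x,y\ge0$, with weight $1$ on the axes and weight $2$ elsewhere. Sum the geometric series in each class and multiply by $(1-a)(1-b)$. The zero class gives $a+b$. The class of $(x,y)\in(0,1)^2$ gives $2b^xa^y$. The nonzero classes of $(0,y)$ and $(x,0)$ give $(1+b)a^y$ and $(1+a)b^x$.
\end{proof}

\begin{Lemma}\label{lm:convex}
Put $e=(q-p)/d$. Then
$$\sum_{\gamma\in\Gamma\setminus\{0\}}\langle b^xa^y\rangle_\gamma\ \ge\ \Sigma:=\sum_{k=1}^{d-1}\theta^{-p-ke}.$$
If $p<q$, equality holds if and only if $\Gamma$ is generated by $(1/d,-1/d)$.
\end{Lemma}

\begin{proof}
As $d$ divides $|\Gamma|$, there is a subgroup of order $d$. Passing to a proper subgroup strictly decreases the sum, so we may assume $|\Gamma|=d$. Sums below are over $\gamma\neq0$. If $p=q$, the inequality is Jensen's, since $x$ and $y$ have mean $1/2$ by the symmetry $\gamma\mapsto-\gamma$.

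Let $p<q$. The function $\Phi(\tau)=\theta^{-p-(q-p)\tau}$ is strictly convex, and $\Sigma=\sum_{k=1}^{d-1}\Phi(k/d)$. Let $\bar y=\langle y\rangle_\gamma$, which is $1/2$ if $y\equiv0$ and is $y$ otherwise. Then $\langle b^xa^y\rangle_\gamma\ge\langle b^xa^{\bar y}\rangle_\gamma$, strictly if $y\equiv0$. Define $\tau$ by $qx=(q-p)\tau+p(1-\bar y)$. Then $b^xa^{\bar y}=\Phi(\tau)$, so convexity gives
\begin{equation}\label{eq:convex}
(q-p)\,b^xa^{\bar y}\ \ge\ q\,\Phi(x)-p\,\Phi(1-\bar y),
\end{equation}
with equality only if $x=1-\bar y$. It now suffices to show that
$$\sum\langle\Phi(x)\rangle_\gamma\ \ge\ \Sigma\ \ge\ \sum\Phi(1-\bar y).$$
For each of the two coordinates there is a divisor $\mu$ of $d$ such that, on $\Gamma$, this coordinate takes each multiple of $\mu/d$ in $\R/\Z$ exactly $\mu$ times.

Add $\frac12(\Phi(0)+\Phi(1))$ to both sides of the first inequality and divide by $d$. It then says that the trapezoidal sum of $\Phi$ on $[0,1]$ with step $\mu/d$ is at least the one with step $1/d$. This holds by convexity.

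The last sum equals $\mu\sum_{0<l<d/\mu}\Phi(l\mu/d)+(\mu-1)\Phi(1/2)$. By Jensen's inequality, $\mu\Phi(l\mu/d)$ is at most the sum of the $\Phi(k/d)$ with $|k-l\mu|\le\mu/2$, where terms with $|k-l\mu|=\mu/2$ have weight $1/2$. What is left of $\Sigma$ has total weight $\mu-1$ and is symmetric about $1/2$, so it is at least $(\mu-1)\Phi(1/2)$. This proves the second inequality.

Equality forces $y\not\equiv0$ and $x=1-y$ for all $\gamma\ne0$, so that $\Gamma$ is generated by $(1/d,-1/d)$. The converse is immediate.
\end{proof}

Proposition~\ref{prop:key} and these two lemmas show that, when $D\ne0$, the dilatation satisfies
\begin{equation}\label{eq:distinct}
\frac{(\theta^p-2)(\theta^q-2)-3}{\theta^{p+q}}=1-2a-2b+ab\ \ge\ 2\sum_{k=1}^{d-1}\theta^{-p-ke}.
\end{equation}

\subsection{Case when the rotation numbers are equal}
\begin{Proposition}\label{prop:equal}
Assume that $r/p=s/q=k/m$ in lowest terms, so that $m$ divides $d$. Put $A=\theta^m$. Then $A>4$. If moreover $p=q=m$, then either $A>7$ or
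$$A+A^{-1}\ge4+\theta+\theta^{-1}.$$
\end{Proposition}

\begin{proof}
The map $g=\tilde\phi^mT^{-k}$ preserves every $u_\alpha$ and $v_\beta$. It multiplies vertical lengths by $A$ and divides horizontal lengths by $A$. By Lemma~\ref{lm:essential} there is a mixed tile $B\subset\tilde S$. Write $z_\pm\in u_\pm\cap v_\pm$ for its right and left corners, and $y_\pm$ for their distances from $P$ along $u_\pm$. The height of $B$ is $h=y_-+y_+$.

Let $\gamma_\pm$ be the path that follows $u_\pm$ from $P$ to $z_\pm$ and then $v_\pm$ to $Q$. These two paths cut $\tilde S$ into a left part, the tile $B$, and a right part. Let $I_\pm$ be the segment of $u_\pm$ from $z_\pm$ to $gz_\pm$. Then
$$|I_-|+|I_+|=(A-1)h .$$
The segment $I_-$ starts in the left part, and $I_+$ starts in the right part. They can pass between these two parts only by crossing $B$.

The horizontal side $J$ of $gB$ contains $Q$ and lies in the interior of the horizontal side of $B$, on the same $Q$-line. So both $I_-$ and $I_+$ end with a crossing of $B$. Leaves entering $gB$ meet no pole before length $Ah/2$, so $J$ does not contain the midpoint of the horizontal side of $B$. Exchanging left and right if necessary, we assume that this midpoint is on $v_+$. The reflection of $J$ in the midpoint then lies in $v_+$. Hence the last crossing of $I_-$ comes from the right part, and $I_-$ crosses $B$ at least twice. Therefore $(A-1)h>3h$, that is, $A>4$.

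\medskip
Now let $p=q=m$. Then $r=s$ is prime to $p$, so some $\sigma=\tilde\phi^{\,l}T^{l'}$ increases all indices by one. It multiplies vertical lengths by $\kappa=\theta^l$, and $l\ne0$ because $p\ge2$.

The points $g^nz_+$ and $g^n\sigma z_-$, for $n\in\Z$, lie on $u_+\cap v_+$. They are distinct, since $u_+$ reaches the two families from opposite sides of $v_+$. For each of them, the path along $u_+$ from $P$ to the point and then along $v_+$ to $Q$ is simple. So their order on $v_+$, starting from $Q$, is the reverse of their order on $u_+$, starting from $P$. The same holds for their images under $\sigma^{-1}$. Multiplying $\sigma$ by a power of $g$, we may assume $y_+<\kappa y_-<Ay_+$. Starting from $P$ we then meet
$$g^{-1}\sigma z_-,\ z_+,\ \sigma z_-,\ gz_+\quad\text{on }u_+,\qquad
\sigma^{-1}z_+,\ z_-,\ \sigma^{-1}gz_+,\ gz_-\quad\text{on }u_- .$$
The point $\sigma z_-$ of $I_+$ lies on the horizontal side of $B$. So the last crossing of $I_+$ does not begin before it, and
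\begin{equation}\label{eq:plus}
Ay_+\ge\kappa y_-+(y_-+y_+).
\end{equation}

Suppose first that $I_+$ misses $\gamma_-$. Then $\gamma_-$ and $g\gamma_+$ bound a disc with two right-angled corners, $z_-$ and $gz_+$. As in Lemma~\ref{lm:tiles} it is a folded rectangle, of height $y_-+Ay_+$. The segment $I_-$ ends with a crossing of it, and the point $\sigma^{-1}gz_+$ of $I_-$ lies on its horizontal side. Hence
\begin{equation}\label{eq:minus}
Ay_-\ge A\kappa^{-1}y_++(y_-+Ay_+).
\end{equation}
From \eqref{eq:plus} and \eqref{eq:minus} we get $(A-1)^2\ge A(1+\kappa)(1+\kappa^{-1})$. Thus
$$A+A^{-1}\ge4+\kappa+\kappa^{-1}\ge4+\theta+\theta^{-1}.$$

Suppose next that $I_+$ meets $\gamma_-$. Then it visits the right part, the left part, and the right part again before its last crossing. Together, $I_-$ and $I_+$ thus contain at least five crossings of $B$, three excursions in the right part and two in the left part. An excursion in the right part begins and ends on the segment $(Q,z_+]$ of $v_+$. This segment is interior to the horizontal side of $g^{-1}\sigma B$, which lies on the side of $v_+$ opposite to $B$. So the excursion begins with a crossing of that tile, of length $\kappa h/A$. Likewise an excursion in the left part begins with a crossing of $\sigma^{-1}B$, of length $h/\kappa$. Therefore
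$$A-1\ge5+3\kappa/A+2/\kappa\ge5+2\sqrt{6/A},$$
which forces $A>7$.
\end{proof}

\subsection{Case when the two points are exchanged}\label{sec:swap}
This can only happen if $p=q$.

\begin{Proposition}\label{prop:swap}
If $\phi$ exchanges $P$ and $Q$, then $\theta^2>3$.
\end{Proposition}

\begin{proof}
Measure directions at $P$ and at $Q$ in $\tilde S$ by real angles that increase under $T$. A lift $\tilde\phi$ conjugates $T$ to $T^{-1}$. So it acts on horizontal and vertical directions by $\vartheta\mapsto c_1-\vartheta$ from $P$ to $Q$, and by $\vartheta\mapsto c_2-\vartheta$ from $Q$ to $P$. Hence $\tilde\phi^2$ has $s=-r$. If $r=0$, Proposition~\ref{prop:equal} applied to $\phi^2$ gives $\theta^2>4$. Otherwise we apply Proposition~\ref{prop:key} to $\phi^2$ and keep only the terms with $k=0$. This gives $2/(\theta^2-1)<1$.
\end{proof}

\subsection{Proofs of the theorems}
Theorem~\ref{theo:rotation} is the combination of Propositions~\ref{prop:key}, \ref{prop:equal} and~\ref{prop:example}.

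\begin{proof}[Proof of Theorem~\ref{theo:gcd}]
We have $R(0)>0>R(1)$, so by Descartes' rule $\rho$ is the only root of $R$ larger than $1$. Either assumption implies $\sum_{k=0}^d4^{-(p+ke)/d}\le1/2$. Hence $R(4^{1/d})>0$ and $\rho^d<4$. So if $D=0$, Proposition~\ref{prop:equal} gives $\theta>\rho$.

If $D\ne0$, then \eqref{eq:distinct} says that $R(\theta)\ge0$, that is, $\theta\ge\rho$. In case of equality, Lemma~\ref{lm:convex} gives $|D|=d$ and $(1/d,-1/d)\in L$. This point has $n=e$ and $kp-er=\pm1$. Hence $\gcd(p,e)=1$.

Conversely, suppose that $kp-er=1$ for some integers $k,r$, and put $s=r+kd$. Then $kq-es=1$ and $D=d$. So $\gcd(r,p)=\gcd(s,q)=1$, and $\Gamma$ is generated by $(1/d,-1/d)$. Proposition~\ref{prop:example} provides a homeomorphism with $F(\theta)=1$. By Lemmas~\ref{lm:lattice} and~\ref{lm:convex}, its dilatation is $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
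For $d=1$ this is Theorem~\ref{theo:gcd}, since then $R=(X^p-2)(X^q-2)-3$. Let $d>1$. If $\phi$ fixes $P$ and $Q$ and $D\ne0$, the strict inequality follows from~\eqref{eq:distinct}. In all other cases $\theta^q\ge\theta^p>4$, which also gives the strict inequality. Indeed, this follows from Proposition~\ref{prop:equal} if $D=0$. If the points are exchanged, it follows from Proposition~\ref{prop:swap} for $p\ge3$ and from~\eqref{eq:torus} for $p=2$.

Finally, $1<\theta^p\le2$ would give $(\theta^p-2)(\theta^q-2)<1$. So $\theta>2^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
Write $p=dp'$ and $q=dq'$. Let $\varepsilon=1$ if $p'q'$ is even, and $\varepsilon=2$ otherwise. The solutions of $p's-q'r=\varepsilon$ have the form $(r_0+tp',s_0+tq')$. For a prime $\ell$, the condition $\ell\nmid rs$ excludes at most two classes of $t$ modulo $\ell$, and only one if $\ell=2$. By the Chinese remainder theorem there is a solution with $\gcd(rs,pq)=1$. It has $0<D\le2d\le 2p$.

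Let $\theta>2^{1/p}$ be the dilatation given by Proposition~\ref{prop:example}. Put $\eta=2^{-q/(2p^2)}\le1/8$, so that $b^{1/D}\le\eta$. Since $\gcd(r,p)=1$, the coordinate $x$ takes each value $k/D$ exactly once on $\Gamma$. Lemma~\ref{lm:lattice} gives
$$1-2\theta^{-p}\le2\sum_{k=1}^{D}b^{k/D}\le\frac{2\eta}{1-\eta}\le\frac{16\eta}7 .$$
Hence $\theta^p\le2/(1-16\eta/7)\le2+32\eta/5<2+7\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:diagonal}]
The root in question is the solution $\theta_0>1$ of
$$G(\theta):=\theta^p+\theta^{-p}-\theta-\theta^{-1}=4 .$$
It is attained by Proposition~\ref{prop:example:diag}. The function $G$ increases with $\theta>1$ and with $p$. For $p=2$ we have $\theta_0=(3+\sqrt5)/2$, and \eqref{eq:torus} concludes. It also follows that $\theta_0+\theta_0^{-1}\le 3$ for every $p$, so that $\theta_0^p+\theta_0^{-p}\le7$.

Let $p\ge3$, and let $\phi$ fix $P$ and $Q$. If $D\ne0$, then \eqref{eq:distinct} reads $\theta^p+\theta^{-p}\ge2p+2>7$. If $D=0$ and $m<p$, then $\theta^p\ge\theta^{2m}>16$. If $D=0$ and $m=p$, then $\theta^p>7$ or $G(\theta)\ge4$, by Proposition~\ref{prop:equal}. In each case $\theta\ge\theta_0$.

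If $p\ge4$ and $\phi$ exchanges $P$ and $Q$, then $G(\theta)>G(\sqrt3)>4$ by Proposition~\ref{prop:swap}.
\end{proof}

\appendix

\section{Examples with distinct rotation numbers}\label{app:A}

A \emph{fan} is a sequence $\zeta=(\zeta_k)_{k\in\Z}$ in $\R^2$ with $\det(\zeta_k,\zeta_{k+1})>0$ and $\zeta_{k+N}=(-1)^p\zeta_k$, which turns through a total angle $p\pi$ from $\zeta_0$ to $\zeta_N$. Glue the $N$ triangles $(0,\zeta_k,\zeta_{k+1})$ cyclically around $P=0$, and fold each outer side at its midpoint. The midpoints become poles. The outer vertices become a single point $Q$, of angle $N\pi-p\pi$. We obtain a sphere $S(\zeta)\in\Sph(p,q)$.

\begin{Lemma}\label{lm:fan}
Let $\zeta,\zeta'$ be fans that differ only at the indices congruent to $k$ modulo $N$. Suppose that $\zeta'_k-\zeta_k$ is an integer multiple of $\xi=\zeta_{k+1}-\zeta_{k-1}$. Then there is an isomorphism $S(\zeta)\to S(\zeta')$ that is the identity on the $N-2$ common triangles.
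\end{Lemma}

\begin{proof}
Let $\mathcal L$ be the broken line obtained by translating the path $\zeta_{k-1},0,\zeta_{k+1}$ by all multiples of $\xi$. The strip between $\mathcal L$ and $\mathcal L+\zeta_k$ is tiled by the parallelograms spanned by $\zeta_k$ and the edges of $\mathcal L$. The two symmetries $w\mapsto\zeta_k+\zeta_{k\pm1}-w$ generate a group acting on this strip. The quotient is the union of the two folded triangles adjacent to $\zeta_k$, and its boundary consists of the sides $\zeta_{k\pm1}$. Neither the strip nor the group changes when $\zeta_k$ is replaced by $\zeta_k'$.
\end{proof}

\begin{Proposition}\label{prop:example}
Let $\gcd(r,p)=\gcd(s,q)=1$ and $D=ps-qr\ne0$. Some sphere in $\Sph(p,q)$ has an affine pseudo-Anosov homeomorphism fixing $P$ and $Q$, with rotation numbers $r/p$ and $s/q$, whose dilatation satisfies $F(\theta)=1$.
\end{Proposition}

\begin{proof}
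Taking a mirror image, we may assume $D>0$. On $(1,\infty)$ the function $F$ decreases continuously from $\infty$ to $0$. Let $\theta$ be the solution of $F(\theta)=1$. Put $\Lambda=\Z(r,s)+\Z(p,q)$ and $n(i,j)=(pj-qi)/D$. For $\alpha,\beta\in\frac12+\Z$ define $Z(\alpha,\beta)=(X,Y)$ by the convergent sums
$$X=\sum_{\substack{(i,j)\in\Lambda\\ i<\alpha,\ j>\beta}}\theta^{-n(i,j)},\qquad
Y=\sum_{\substack{(i,j)\in\Lambda\\ i>\alpha,\ j<\beta}}\theta^{\,n(i,j)} .$$
The lattice $\Lambda$ contains $D\Z^2$, and by hypothesis it meets every row and every column of $\Z^2$. So the slope $Y/X$ is strictly decreasing in $\alpha$ and strictly increasing in $\beta$.

A \emph{staircase} is a path in $(\frac12+\Z)^2$ with steps $(1,0)$ and $(0,1)$ that is invariant under translation by $(p,q)$. Attach to its vertices the vectors $(-1)^{\alpha-1/2}Z(\alpha,\beta)$, with argument taken in $(\alpha\pi-\frac\pi2,\alpha\pi)$. Each step increases the argument by an amount in $(0,\pi)$, so these vectors form a fan.

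Fix $(i,j)\in\Z^2$, and write $n=n(i,j)$ and $Z_{\pm\pm}=Z(i\pm\frac12,j\pm\frac12)$. By inclusion--exclusion, $Z_{-+}+Z_{+-}-Z_{--}-Z_{++}$ equals $(\theta^{-n},\theta^n)$ if $(i,j)\in\Lambda$, and $0$ otherwise. If $(i,j)\in\Lambda$, the definition of $F$ also gives
$$Z_{--}+Z_{++}=F(\theta)\,(\theta^{-n},\theta^n)=(\theta^{-n},\theta^n).$$
So in all cases $Z_{-+}+Z_{+-}$ is once or twice $Z_{--}+Z_{++}$. With the signs above, this is the hypothesis of Lemma~\ref{lm:fan} for two staircases that differ by flipping a corner and its translates. Any two staircases are related by such flips, so they all give the same sphere.

Translating a staircase by $(r,s)$ multiplies its fan by $\pm\diag(\theta^{-1},\theta)$. Hence this sphere has an affine homeomorphism of dilatation $\theta$ fixing $P$ and $Q$.

Finally, the angles between two consecutive radial sides at $P$ and at $Q$ add up to $\pi$. So the side at $(\alpha,\beta)$, of argument $\vartheta$, has angular coordinate $(\alpha+\beta)\pi-\vartheta\in(\beta\pi,\beta\pi+\frac\pi2)$ at $Q$. The isomorphisms of Lemma~\ref{lm:fan} respect the angular coordinates at both points. Thus the homeomorphism shifts the separatrices by $r$ at $P$ and by $s$ at $Q$.
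\end{proof}

\section{Examples with equal angles}\label{app:B}

\begin{Proposition}\label{prop:example:diag}
Let $p\ge2$, and let $\theta>1$ satisfy $\theta^p+\theta^{-p}=4+\theta+\theta^{-1}$. Some sphere in $\Sph(p,p)$ has an affine pseudo-Anosov homeomorphism of dilatation $\theta$ fixing $P$ and $Q$.
\end{Proposition}

\begin{proof}
The equation can be written $\theta^{p/2}-\theta^{-p/2}=\theta^{1/2}+\theta^{-1/2}$. For $(k,t)\in\Z^2$, let $\zeta(k,t)$ be the vector with argument in $(k\frac\pi2,(k+1)\frac\pi2)$ whose coordinates have absolute values $\theta^{-(k+pt)/2}$ and $\theta^{(k+pt)/2}$. The equation gives
$$\zeta(k,t+1)-\zeta(k,t-1)=(-1)^k\bigl(\zeta(k+1,t)-\zeta(k-1,t)\bigr).$$
Consider the functions $t:\Z\to\Z$ with $t(0)$ even, $|t(k+1)-t(k)|=1$ and $t(k+2p)=t(k)-2$. Each one defines a fan $\zeta(k,t(k))$. In a period there are $p-1\ge1$ upward steps and $p+1$ downward steps. So any two of these functions are related by flipping local extrema, periodically. By Lemma~\ref{lm:fan} they all give the same sphere. Replacing $t(k)$ by $t(k-2)$ multiplies the fan by $-\diag(\theta^{-1},\theta)$, up to a shift of the indices. This gives the required homeomorphism.
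\end{proof}

\end{document}
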